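\documentclass[12pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\begin{frontmatter}

\title{From counting eigenvalues to projection constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deregowska and Lewandowska showed that a maximal equiangular tight frame of
$M$ vectors in $\K^m$ determines the maximal relative projection constants
$$
\lambda_\K(kM-m,kM)=\lambda_\K(m)-\frac{2m}{kM}+1,\qquad k\geq1.
$$
We give a short proof of this theorem. It replaces their recursive
Sidelnikov-Welch inequality by a count of the positive eigenvalues of one
matrix, and it treats the real and complex fields together. No previously
computed projection constant is used. In particular, Basso's result
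$\lambda_\R(4,6)=5/3$, which the original proof quotes, is obtained along
the way.
\end{abstract}

\begin{keyword}
maximal relative projection constant \sep
maximal absolute projection constant \sep
equiangular tight frames \sep
biangular tight frames \sep
Welch bound
\MSC 41A65 \sep 41A44 \sep 46B20 \sep 42C15
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $\K$ stand for $\R$ or $\C$, and let $Y$ be a finite-dimensional subspace
of a Banach space $X$ over $\K$. The \textit{relative projection constant}
$\lambda(Y,X)$ is the infimum of the norms of linear projections of $X$ onto
$Y$. Its supremum over all superspaces $X$ is the \textit{absolute projection
constant} $\lambda(Y)$. The \textit{maximal absolute} and \textit{maximal
relative projection constants} are
\begin{align*}
\lambda_\K(m)&:=\sup\{\lambda(Y):\ \dim Y=m\},\\
\lambda_\K(m,N)&:=\sup\{\lambda(Y,\ell_\infty^N(\K)):\
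Y\subset\ell_\infty^N(\K),\ \dim Y=m\}.
\end{align*}
It is classical that $\lambda_\K(m)=\sup_{N\geq m}\lambda_\K(m,N)$ (see
\cite[III.B.5]{W}). Our starting point is the formula of Chalmers and Lewicki,
in which $\R_+=[0,\infty)$.

\begin{thm}[{\cite[Theorem 2.2]{CLe}, \cite[Theorem 1]{FS}}]\label{CL}
If $N\geq m$, then
\begin{equation}\label{formula}
\lambda_\K(m,N)=\max\sum_{i,j=1}^N t_it_j|U^*U|_{ij},
\end{equation}
where $t$ runs over the Euclidean unit vectors in $\R_+^N$ and $U$ over the
matrices in $\K^{m\times N}$ with $UU^*={\rm I}_m$.
\end{thm}

The columns $u_1,\dots,u_N$ of such a matrix $U$ are said to form a
\textit{Parseval frame}. They satisfy
\begin{equation}\label{parseval}
\sum_{j=1}^N|\langle u_i,u_j\rangle|^2=\|u_i\|^2\leq1,
\qquad \sum_{i=1}^N\|u_i\|^2=m.
\end{equation}
A Parseval frame with equal norms is an \textit{equiangular tight frame} (ETF)
if $|\langle u_i,u_j\rangle|$ takes one value for $i\neq j$, and a
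\textit{biangular tight frame} if it takes two. (The usual unit-norm convention
differs only by a scalar factor.) For an ETF, \eqref{parseval} gives
\begin{equation}\label{angle}
\|u_i\|^2=\frac mN,\qquad
|\langle u_i,u_j\rangle|=\frac mN\sqrt{\frac{N-m}{m(N-1)}}\quad(i\neq j).
\end{equation}
Throughout, $m\geq2$, and $M$ is the real dimension of the space of
self-adjoint $m\times m$ matrices over $\K$. Thus $M=m(m+1)/2$ for $\K=\R$ and
$M=m^2$ for $\K=\C$. An ETF of $M$ vectors in $\K^m$ is called
\textit{maximal}. Real examples are known for $m=2,3,7,23$, and Zauner \cite{Z}
conjectured that complex ones exist for all $m$.

K\"onig, Lewis and Lin \cite{KLL} (see also \cite{FS}) proved that
$$
\lambda_\K(m,N)\leq\delta_{m,N}:=
\frac mN\Big(1+\sqrt{\frac{(N-1)(N-m)}{m}}\Big).
$$
The estimate $\lambda_\K(m)\leq\delta_{m,M}$, which is sharp when a maximal ETF
exists, was stated by K\"onig and Tomczak-Jaegermann \cite{KT}. It was proved by
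Deregowska and Lewandowska \cite{DL1} with a method of Bukh and Cox \cite{BC};
see \cite{DL2,Ko,STW} for later treatments. In \cite{DL}, Deregowska and
Lewandowska passed from dimension $m$ to codimension $m$. Their main theorem
says that, in the presence of a maximal ETF,
\begin{equation}\label{main}
\lambda_\K(kM-m,kM)=\lambda_\K(m)-\frac{2m}{kM}+1,\qquad k\geq1,
\end{equation}
with an equiangular maximizer for $k=1$ and a biangular one for $k\geq2$. Their
proof rests on a recursive Sidelnikov-Welch inequality, established by means of
the Fischer inner product and then transferred from $\R$ to $\C$. The resulting
estimates leave four cases open, which are settled by known values. One of these
is $\lambda_\R(4,6)=5/3$, a substantial result of Basso \cite{B}.

In this note we derive the theorem from Theorem~\ref{CL} by elementary linear
algebra. The tool is Lemma~\ref{count}, which extends the trace and rank
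argument of \cite{BC,DL1}. That argument compares $|\langle v_i,v_j\rangle|$
with a fixed multiple of $\|v_i\|\|v_j\|$. Counting positive eigenvalues instead
of the rank allows a comparison with an arbitrary product $s_is_j$. We use this
freedom to rescale the frame in a way that does not depend on $t$. For $k\geq2$
the theorem then reduces to an inequality between the numbers $\|u_i\|^2$,
which holds term by term except for $\lambda_\R(4,6)$, where it takes a few
more lines. The passage to the complementary frame and the extremal example
are the same as in \cite{DL}.

The proof occupies Sections~\ref{sec2} and~\ref{sec3}. It does not use the
recursive inequality, of which we give a separate short proof in
Section~\ref{sec4}.

\section{A Welch-type inequality for moduli of inner products}\label{sec2}

\begin{lemma}\label{count}
For all $v_1,\dots,v_N\in\K^m$ and $s_1,\dots,s_N,\beta\geq0$,
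$$
\sum_{i,j=1}^N\big(|\langle v_i,v_j\rangle|-s_is_j\big)^2
\geq2\beta\sum_{i=1}^N\big(\|v_i\|^2-s_i^2\big)-M\beta^2.
$$
\end{lemma}
{\sc Proof.}
Put $\rho_i:=(\|v_i\|^2+s_i^2)^{1/2}$. Indices with $\rho_i=0$ contribute
nothing and may be discarded. Consider the real symmetric matrix
$$
B_{ij}:=\frac{|\langle v_i,v_j\rangle|^2-s_i^2s_j^2}{\rho_i\rho_j}.
$$
We have $B_{ii}=\|v_i\|^2-s_i^2$. Also
$|\langle v_i,v_j\rangle|+s_is_j\leq\rho_i\rho_j$ by the Cauchy-Schwarz
inequality, so $B_{ij}^2\leq(|\langle v_i,v_j\rangle|-s_is_j)^2$. It is
therefore enough to show that ${\rm tr}(B^2-2\beta B)\geq-M\beta^2$.

The Gram matrix of the self-adjoint matrices $v_iv_i^*/\rho_i$, for the trace
inner product, has rank at most $M$. We obtain $B$ from it by subtracting the
positive semidefinite matrix $(s_i^2s_j^2/(\rho_i\rho_j))$. Hence $B$ has at most
$M$ positive eigenvalues. Each of them satisfies $\mu^2-2\beta\mu\geq-\beta^2$,
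and every other eigenvalue satisfies $\mu^2-2\beta\mu\geq0$. Summing over the
eigenvalues finishes the proof.\hfill$\square$

\section{Application to projection constants in codimension $m$}\label{sec3}

We work with the constants
$$
\varphi:=\sqrt{\frac{M-m}{m(M-1)}}<1,\qquad
\alpha:=m\varphi,\qquad
\beta:=\frac{m-\alpha}{M},
$$
and write $\delta:=\delta_{m,M}=\frac mM\big(1+(M-1)\varphi\big)=\alpha+\beta$.
Since $\varphi\delta+\beta=\frac mM\big(1+(M-1)\varphi^2\big)=1$, we have
\begin{equation}\label{ids}
\varphi\delta=1-\beta,\qquad
\alpha^2+2\alpha\beta+M\beta^2=\alpha\delta+m\beta=m.
\end{equation}
Lemma~\ref{count} yields a criterion for bounding the quadratic form in
\eqref{formula} by a diagonal one.

\begin{lemma}\label{diag}
Let $u_1,\dots,u_N$ be a Parseval frame in $\K^m$ and let $y_1,\dots,y_N>0$.
Put $a_i:=\|u_i\|^2$ and $e_i:=1-\delta/y_i$. If
\begin{equation}\label{crit}
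\sum_{i=1}^Na_ie_i^2\leq2\varphi\delta\sum_{i=1}^Na_ie_i,
\end{equation}
then, for every $t\in\R_+^N$,
$$
\sum_{i,j=1}^Nt_it_j|\langle u_i,u_j\rangle|\leq\sum_{i=1}^Ny_it_i^2.
$$
\end{lemma}
{\sc Proof.}
Denote the left-hand side by $S$. By homogeneity we may assume that
$\sum_iy_it_i^2=\delta$. Let $z_i:=\delta/y_i=1-e_i$, and take
$v_i:=\sqrt{z_i}\,u_i$ and $s_i:=t_i\sqrt{\alpha/z_i}$. Then
$\sum_is_i^2=\alpha$ and $\sum_{i,j}s_is_j|\langle v_i,v_j\rangle|=\alpha S$.
Moreover, $2z_iz_j\leq z_i^2+z_j^2$ and \eqref{parseval} give
$\sum_{i,j}|\langle v_i,v_j\rangle|^2\leq\sum_ia_iz_i^2$. Expanding the square
in Lemma~\ref{count} and using \eqref{ids}, we get
\begin{align*}
2\alpha S&\leq\sum_{i=1}^Na_i(z_i^2-2\beta z_i)+\alpha^2+2\alpha\beta+M\beta^2\\
&=\sum_{i=1}^Na_i\big(e_i^2-2(1-\beta)e_i\big)+2m(1-\beta).
\end{align*}
As $1-\beta=\varphi\delta$, the last sum is nonpositive by \eqref{crit}, and
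the remaining term equals $2\alpha\delta$. Thus $S\leq\delta$.\hfill$\square$

\medskip
The constant choice $y_i=\delta$ satisfies \eqref{crit} trivially and recovers
the bound
\begin{equation}\label{KT}
\lambda_\K(m)\leq\delta
\end{equation}
of \cite{DL1}. A second choice of $y_i$ leads to the main theorem.

\begin{thm}\label{mainthm}
Let $m\geq2$. If $N=M$ or $N\geq2M$, then
\begin{equation}\label{upper}
\lambda_\K(N-m,N)\leq\delta-\frac{2m}{N}+1.
\end{equation}
If $\K^m$ contains a maximal ETF, then $\lambda_\K(m)=\delta$ and \eqref{main}
holds for every integer $k\geq1$. The corresponding maximum in \eqref{formula}
is attained by an ETF for $k=1$ and by a biangular tight frame for $k\geq2$.
\end{thm}
{\sc Proof.}
Let $V\in\K^{(N-m)\times N}$ have orthonormal rows, and let $t\in\R_+^N$ be a
unit vector. Completing the rows of $V$ to an orthonormal basis gives a Parseval
frame $U=(u_1,\dots,u_N)$ in $\K^m$ with $P:=V^*V={\rm I}_N-U^*U$. With
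$a_i:=\|u_i\|^2$,
\begin{equation}\label{compl}
F:=\sum_{i,j=1}^Nt_it_j|P_{ij}|
=1+\sum_{i,j=1}^Nt_it_j|\langle u_i,u_j\rangle|-2\sum_{i=1}^Na_it_i^2.
\end{equation}
Put $L:=\delta-2m/N$. By Theorem~\ref{CL}, inequality \eqref{upper} amounts to
$F\leq1+L$.

\medskip\noindent\textit{The case $N=M$.}
This is an instance of the bound from \cite{KLL}, and we include the short
Hilbert-Schmidt argument. As $P$ is an orthogonal projection of rank $d:=M-m$,
\begin{align*}
d+\alpha^2-2\alpha F&=\sum_{i,j=1}^M\big(|P_{ij}|-\alpha t_it_j\big)^2\\
&\geq\sum_{i=1}^M(P_{ii}-\alpha t_i^2)^2\geq\frac{(d-\alpha)^2}{M}.
\end{align*}
Since $d-d^2/M=md/M=\alpha^2(1-1/M)$, this says that
$F\leq\alpha(1-1/M)+d/M=1+L$.

\medskip\noindent\textit{The case $N\geq2M$.}
Here
\begin{equation}\label{phiL}
\varphi L\geq\varphi\Big(\delta-\frac mM\Big)=\frac mM(M-1)\varphi^2=1-\frac mM>0.
\end{equation}
Choose $y_i:=L+2a_i$. By \eqref{compl}, the conclusion of Lemma~\ref{diag} is
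then exactly $F\leq1+L$, so we only have to verify \eqref{crit}. The numbers
$y_ie_i=y_i-\delta=2(a_i-m/N)$ add up to zero, and
$$
2\delta a_i=\frac{2m}{N}\,y_i+Ly_ie_i.
$$
Multiplying by $e_i$ and summing, we find that
$2\delta\sum_ia_ie_i=L\sum_iy_ie_i^2$. Hence \eqref{crit} takes the form
\begin{equation}\label{final}
\sum_{i=1}^N(\varphi Ly_i-a_i)\,e_i^2\geq0.
\end{equation}
If $M\geq2m$, then $\varphi L\geq\frac12$ by \eqref{phiL}. Since $y_i\geq2a_i$,
every term in \eqref{final} is nonnegative.

Only $\K^m=\R^2$ is left. There $\varphi=\frac12$, $L=\frac43-\frac4N$, and
$\varphi Ly_i-a_i=\frac12L^2-(1-L)a_i$. For $N\geq7$ we have $L>\frac34$, so this
coefficient is at least $\frac9{32}-\frac14>0$. For $N=6$, the numbers
$x_i:=3a_i\in[0,3]$ have sum $6$, and the left-hand side of \eqref{final} equals
$\frac1{36}\sum_ih(x_i)$, where
$$
h(x):=4(2-x)\Big(\frac{x-1}{x+1}\Big)^2.
$$
If all $x_i\leq2$, we are done, so suppose that $x_1>2$. On $[2,3]$ we have
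$h(x)\geq2-x$, because the squared fraction is at most $\frac14$. We also have
$h(x)\geq\frac45-x$ on all of $[0,3]$. This is now clear for $x\geq\frac45$,
while for $x\leq\frac45$ we have $4(2-x)/(x+1)^2\geq\frac{40}{27}>\frac54$, and so
$$
h(x)\geq\tfrac54(1-x)^2=\tfrac45-x+\tfrac54\big(x-\tfrac35\big)^2.
$$
Therefore $\sum_ih(x_i)\geq2+5\cdot\frac45-\sum_ix_i=0$, and \eqref{upper} is
proved.

\medskip\noindent\textit{Sharpness.}
Let $N=kM$, and let $U$ consist of $k$ copies of a maximal ETF, each multiplied
by $1/\sqrt k$. This is a Parseval frame. By \eqref{angle}, every row of $|U^*U|$
has $k$ entries equal to $m/N$, one of them on the diagonal, and $k(M-1)$ entries
equal to $m\varphi/N$. For $t_i=1/\sqrt N$ we obtain
$\sum_{i,j}t_it_j|\langle u_i,u_j\rangle|=\delta$, so $\lambda_\K(m)=\delta$ by
\eqref{KT}. Let the rows of $V$ complete those of $U$ to an orthonormal basis.
Then \eqref{compl} gives $F=1+\delta-2m/N$, which proves \eqref{main}. Finally,
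$V^*V={\rm I}_N-U^*U$ has constant diagonal. The moduli of its off-diagonal
entries take the single value $m\varphi/N$ if $k=1$, and the two values
$m\varphi/N$ and $m/N$ if $k\geq2$.\hfill$\square$

\section{A remark on the recursive Sidelnikov-Welch inequality}\label{sec4}

Although it is not needed above, the auxiliary inequality
\cite[Theorem 2.1]{DL} also has a short proof covering both fields. It uses the
classical expansion of positive definite kernels in spherical harmonics, which
goes back to Schoenberg \cite{Sch}.

\begin{thm}[\cite{DL}]
Let $u_1,\dots,u_N\in\K^m$ be unit vectors and let $w_1,\dots,w_N\in\R$. Put
$\kappa:=\dim_\R\K$ and
$$
\gamma_n:=\frac{\kappa+2n-2}{\kappa m+2n-2},\qquad
p_n(x):=\sum_{i=1}^Nw_i|\langle u_i,x\rangle|^{2n},\qquad
\Sigma_n:=\sum_{j=1}^Nw_jp_n(u_j).
$$
Then $\Sigma_n\geq\gamma_n\Sigma_{n-1}$ for $n\geq1$, with equality if and only
if $p_n$ is constant on the unit sphere. In that case
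$p_r=\gamma_1\cdots\gamma_r\sum_iw_i$ on the sphere for $1\leq r\leq n$.
\end{thm}
{\sc Proof.}
The statement is trivial for $m=1$, so we keep $m\geq2$. Let $\Delta$ be the
Laplace-Beltrami operator of the unit sphere of $\K^m\cong\R^{\kappa m}$. The
kernel $K_n(x,y):=|\langle x,y\rangle|^{2n}$ is positive semidefinite and of finite
rank, being the inner product of $(xx^*)^{\otimes n}$ and $(yy^*)^{\otimes n}$. For
a unit vector $y$, it is homogeneous of degree $2n$ in $x$ and has Euclidean
Laplacian $2n(\kappa+2n-2)K_{n-1}$. Hence, on the sphere,
\begin{equation}\label{lap}
-\Delta_xK_n=b_n(K_n-\gamma_nK_{n-1}),\qquad b_n:=2n(\kappa m+2n-2).
\end{equation}
The right-hand side is symmetric in $x$ and $y$, so the integral operator with
kernel $K_n$ commutes with $\Delta$. Diagonalizing both on the range of this
operator, we get a finite expansion $K_n(x,y)=\sum_lf_l(x)f_l(y)$ with real
orthogonal functions $f_l$ such that $-\Delta f_l=\mu_lf_l$ and $\mu_l\geq0$. Put
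$c_l:=\sum_iw_if_l(u_i)$, so that $p_n=\sum_lc_lf_l$. By \eqref{lap},
$$
b_n(\Sigma_n-\gamma_n\Sigma_{n-1})=\sum_l\mu_lc_l^2\geq0.
$$
Equality means that $\mu_lc_l=0$ for all $l$, that is, $\Delta p_n=0$, or
equivalently that $p_n$ is constant. Then \eqref{lap} gives
$p_n=\gamma_np_{n-1}$, so $p_{n-1}$ is constant too, and we descend to
$p_0=\sum_iw_i$.\hfill$\square$

\begin{thebibliography}{00}

\bibitem{B} G. Basso, {\it Computation of maximal projection constants,}
J. Funct. Anal. 277 (2019), 3560--3585.

\bibitem{BC} B. Bukh, C. Cox, {\it Nearly orthogonal vectors and small antipodal
spherical codes,} Israel J. Math. 238 (2020), 359--388.

\bibitem{CLe} B. L. Chalmers, G. Lewicki, {\it Three-dimensional subspace of
$\ell_\infty^{(5)}$ with maximal projection constant,} J. Funct. Anal. 257
(2009), 553--592.

\bibitem{DL1} B. Deregowska, B. Lewandowska, {\it A simple proof of the
Gr\"unbaum conjecture,} J. Funct. Anal. 285 (2023), 109950.

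\bibitem{DL2} B. Deregowska, B. Lewandowska, {\it Maximal projection constants
and extremal vector configurations: some conjectures and examples,}
arXiv:2608.08695 (2026).

\bibitem{DL} B. Deregowska, B. Lewandowska, {\it From Sidelnikov-Welch bounds to
projection constants,} arXiv:2609.29422 (2026).

\bibitem{FS} S. Foucart, L. Skrzypek, {\it On maximal relative projection
constants,} J. Math. Anal. Appl. 447 (2017), 309--328.

\bibitem{Ko} T. Kobos, {\it Spaces with the maximal projection constant
revisited,} arXiv:2505.24526 (2025).

\bibitem{KLL} H. K\"onig, D. R. Lewis, P.-K. Lin, {\it Finite dimensional
projection constants,} Studia Math. 75 (1983), 341--358.

\bibitem{KT} H. K\"onig, N. Tomczak-Jaegermann, {\it Norms of minimal
projections,} J. Funct. Anal. 119 (1994), 253--280.

\bibitem{Sch} I. J. Schoenberg, {\it Positive definite functions on spheres,}
Duke Math. J. 9 (1942), 96--108.

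\bibitem{STW} V. Sivashankar, Q. Tang, T. Wakhare, {\it Graph eigenvalues and
projection constants,} arXiv:2608.02429 (2026).

\bibitem{W} P. Wojtaszczyk, {\it Banach Spaces for Analysts,} Cambridge
University Press, Cambridge, 1991.

\bibitem{Z} G. Zauner, {\it Quantendesigns: Grundz\"uge einer nichtkommutativen
Designtheorie,} Ph.D. thesis, University of Vienna, 1999.

\end{thebibliography}
\end{document}
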